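# A short proof that spatially mixing Markov random fields are finitary factors of i.i.d.

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spinka proved that a stationary Markov random field on $\mathbb Z^d$ is a finitary factor of an i.i.d. process, with power-law tails under exponential weak spatial mixing and with exponential tails under exponential strong spatial mixing. We give a short, self-contained proof of both statements. Under strong mixing we sample each spin once, in a random order, and no Markov chain is needed. Under weak mixing, one use of Cauchy–Schwarz replaces the ratio-mixing theorem behind the original proof. Both tail bounds become sharper.

## 1. Introduction

Let $S$ be a finite set and $d\ge1$. Write $|v|$ for the $\ell_1$ norm on $\mathbb Z^d$, $B_r=\{v:|v|\le r\}$, and $\partial V$ for the set of sites at distance $1$ from $V$.

Throughout, $X\in S^{\mathbb Z^d}$ is a translation-invariant *Markov random field*: for every finite $V$, the restrictions $X_V$ and $X_{V^c}$ are conditionally independent given $X_{\partial V}$. A configuration $\xi$ on a finite set $A$ is *feasible* if $\mathbb P(X_A=\xi)>0$. Hard constraints are allowed.

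For finite $W\subset V$ and feasible $\tau$ on $\partial V$, let $P^\tau_{V,W}$ be the law of $X_W$ given $X_{\partial V}=\tau$. Let $\|\cdot\|$ denote total variation distance, and let $\rho(r)=ce^{-ar}$ with $a,c>0$. *Exponential weak* and *strong spatial mixing* mean, respectively, that for all such $W,V,\tau,\tau'$,

$$\|P^\tau_{V,W}-P^{\tau'}_{V,W}\|\le |W|\,\rho\big(\operatorname{dist}(W,\partial V)\big),\tag{WSM}$$

$$\|P^\tau_{V,W}-P^{\tau'}_{V,W}\|\le |W|\,\rho\big(\operatorname{dist}(W,\{v:\tau_v\ne\tau'_v\})\big).\tag{SSM}$$

A *coding* of $X$ is a measurable, translation-equivariant map $\varphi$ such that $\varphi(Y)$ has the law of $X$, for some i.i.d. process $Y=(Y_v)_{v\in\mathbb Z^d}$. Its *radius* $R$ is the least $r$ such that $\varphi(y)_0=\varphi(Y)_0$ for every $y$ that agrees with $Y$ on $B_r$. The coding is *finitary* if $R<\infty$ almost surely.

**Theorem.**

**(a)** *Under* (WSM), *$X$ has a finitary coding with $\mathbb E R^\gamma<\infty$ for every $0<\gamma<1$. In particular, $\mathbb P(R\ge r)\le C_\gamma r^{-\gamma}$.*

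**(b)** *Under* (SSM), *$X$ has a finitary coding such that, for every $0<\lambda<a$,*

$$\mathbb P(R\ge r)\le e^{M_\lambda-\lambda r},\qquad\text{where}\quad M_\lambda=|S|\sum_{z\ne0}e^{\lambda|z|}\rho(|z|)<\infty .$$

### Previous work

Van den Berg and Steif [3] constructed finitary codings for the Ising model using monotonicity. Häggström and Steif [14] did so for high-noise fields. The theorem above, with unspecified positive $\gamma$ and $\lambda$, is the main result of Spinka [18, Theorem 1.1]. His is the only proof I know of, and it is the one cited in recent work [4, 6].

Simple perfect samplers under strong mixing are due to Feng, Guo and Yin [11] and to Anand and Jerrum [2]. The latter works in infinite volume. However, its output depends on the order in which sites are requested, so it does not by itself give an equivariant map.

### What is new

Spinka proves (b) by coupling from the past [17] for a block dynamics. He upgrades strong mixing to ratio strong mixing. He then couples all boundary conditions of a box at once, using a carefully ordered decomposition of its boundary layer, and proves that the coupled dynamics contracts [18, §§2, 4].

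Our proof of (b) uses none of these steps. It consists of a single-site sampling rule, the chain rule, and a count of paths. Since each site is sampled only once, a dependency path of length $k$ costs a factor $1/k!$, and no contraction is needed. The proof gives every rate $\lambda<a$ and uses no lattice geometry (Remark 1).

For (a) we keep Spinka's idea of coupling from the past through growing scales. His proof relies on Alexander's theorem that weak mixing implies ratio weak mixing [1, Theorem 3.3]. That theorem and its simplifications [18, §4.2], [8, Appendix B] are proved by multistage couplings. Lemma 2 proves what is needed directly. We also update the cells of a random partition instead of isolated boxes, which gives every exponent $\gamma<1$.

### Sources of the ideas

The interval construction in Lemma 1 is a Kalikow-type decomposition [15, 7]. It has been used within high-temperature Glauber dynamics in [13, 9]. Sequential sampling under strong mixing appears in [12, 2]. The $1/k!$ count is standard for random greedy algorithms; see [16]. The Cauchy–Schwarz step adapts the classical comparison of separation and total variation for reversible chains [10, Chapter 4]. The partition is in the style of [5]. No result from these works is assumed below.

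### Two conventions

By the Markov property, if $W\subset V$ and $\xi$ is feasible on a finite set $A\subset V^c$, then

$$\mathbb P(X_W\in\cdot\mid X_A=\xi)=\sum_\tau \mathbb P(X_{\partial V}=\tau\mid X_A=\xi)\,P^\tau_{V,W}.\tag{1}$$

The distance between two such mixtures is at most the largest distance between a component of one and a component of the other.

Given *times* $(T_v)$, we say that $w$ is *earlier* than $v$, and write $w\prec v$, if $T_w<T_v$. Ties are broken lexicographically, so $\prec$ is always a total order and is translation-equivariant.

## 2. Strong mixing: proof of (b)

### Sampling one spin

A *pattern* is a feasible configuration $\xi$ on a finite, possibly empty, set $A\not\ni0$. Let $p_\xi$ be the law of $X_0$ given $X_A=\xi$. Write $\xi\sim_r\xi'$ if the two patterns have the same domain and the same values inside $B_r$. For $u\in[0,1)$ put

$$D(u)=\min\{r\ge0:\ u<1-|S|\rho(r+1)\}.$$

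**Lemma 1.** *There is a rule $g(\xi,u)\in S$, defined for all patterns $\xi$ and all $u\in[0,1)$, such that:*

1. *if $U$ is uniform then $g(\xi,U)$ has law $p_\xi$, and $p_\xi(g(\xi,u))>0$ for every $u$;*
2. *$g(\xi,u)=g(\xi',u)$ whenever $\xi\sim_{D(u)}\xi'$.*

*Proof.* Suppose $\xi\sim_r\xi'$, and let $V$ be $B_r$ with the domain of $\xi$ removed. Then $V$ contains $0$ and misses both domains. By (1), $p_\xi$ and $p_{\xi'}$ are mixtures of laws $P^\tau_{V,\{0\}}$, and all the $\tau$ that occur agree with $\xi$ on $\partial V\cap B_r$. So (SSM) gives $\|p_\xi-p_{\xi'}\|\le\rho(r+1)$.

Put $q_r(\xi,s)=\inf\{p_{\xi'}(s):\xi'\sim_r\xi\}$ and $q_{-1}=0$. Then $q_r$ is nondecreasing in $r$, and

$$p_\xi(s)-\rho(r+1)\le q_r(\xi,s)\le p_\xi(s)\qquad(r\ge0).\tag{2}$$

Starting from $0$, lay half-open intervals end to end in rounds $r=0,1,2,\dots$. In round $r$, for each $s\in S$ in a fixed order, lay an interval of length $q_r(\xi,s)-q_{r-1}(\xi,s)$ and label it $s$. By (2), the intervals labelled $s$ have total length $p_\xi(s)$, so the intervals partition $[0,1)$.

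Let $g(\xi,u)$ be the label at $u$. This gives property 1. Rounds $0,\dots,r$ depend only on the $\sim_r$ class of $\xi$, and by (2) they cover every $u<1-|S|\rho(r+1)$. This gives property 2. ∎

### The coding

Let $Y_v=(T_v,U_v)$, with all variables independent and uniform on $[0,1)$. Put $D_v=D(U_v)$, so that

$$\mathbb P(D_v\ge r)\le|S|\rho(r)\qquad(r\ge1).\tag{3}$$

For a finite set $\Lambda$, define $Z^\Lambda\in S^\Lambda$ by visiting the sites of $\Lambda$ from earliest to latest. At $v$, set $Z^\Lambda_v=g(\xi,U_v)$, where $\xi$ is the configuration assigned so far, translated by $-v$. By property 1, $\xi$ is always a pattern. By the chain rule, applied conditionally on the times,

$$Z^\Lambda\text{ has the law of }X_\Lambda.\tag{4}$$

Draw an arrow from $v$ to $w$ if $w\prec v$ and $|w-v|\le D_v$. Let $K_v$ be the set of sites reachable from $v$ along arrows, including $v$. Then

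$$Z^\Lambda=Z^{K_v}\text{ on }K_v\qquad\text{for every finite }\Lambda\supset K_v.\tag{5}$$

To see this, go through the sites $x\in K_v$ from earliest to latest. All earlier sites within distance $D_x$ of $x$ lie in $K_v$, and by induction they received the same values in both runs. By property 2, so does $x$.

Define $\varphi(Y)_v=Z_v^{K_v}$ if $K_v$ is finite, and let $\varphi(Y)_v$ be a fixed symbol otherwise. This map is measurable and equivariant. Let

$$Q=\bigcup_{v\in K_0}(v+B_{D_v}).$$

Changing $Y$ outside $Q$ changes neither $K_0$ nor $\varphi(Y)_0$. Hence $R\le\sup_{w\in Q}|w|$.

### Counting paths

Every site of $Q$ is the endpoint of a sequence $0=v_0,v_1,\dots,v_k$, with $k\ge0$, such that

$$v_0\succ v_1\succ\dots\succ v_{k-1}\qquad\text{and}\qquad 1\le|v_{i+1}-v_i|\le D_{v_i}\quad(0\le i<k).$$

Fix a sequence. The first condition forces $v_0,\dots,v_{k-1}$ to be distinct, and then it has probability $1/k!$. The radii at these sites are independent of each other and of the times. Summing over the steps $z_i=v_i-v_{i-1}$ and using (3), we get

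$$\mathbb E\sum_{w\in Q}e^{\lambda|w|}\ \le\ \sum_{k\ge0}\frac1{k!}\sum_{z_1,\dots,z_k\ne0}\ \prod_{i=1}^k e^{\lambda|z_i|}\,|S|\rho(|z_i|)\ =\ e^{M_\lambda}.\tag{6}$$

Markov's inequality now gives $\mathbb P(R\ge r)\le e^{M_\lambda-\lambda r}$.

By (6), every $K_v$ is also almost surely finite. So by (5), $Z^{B_n}_v=\varphi(Y)_v$ for all large $n$. By (4), $\varphi(Y)$ has the law of $X$. This proves (b). ∎

## 3. Weak mixing: proof of (a)

### Sampling one block

**Lemma 2.** *Let $V$ be finite, let $m\ge1$ be an integer, and let $W=\{v:\operatorname{dist}(v,V^c)\ge2m\}$. For every feasible $\tau$ on $\partial V$ and every $\eta\in S^W$,*

$$P^\tau_{V,W}(\eta)\ \ge\ \big(1-2|V|\rho(m)\big)\,\mathbb P(X_W=\eta).$$

*Proof.* We may assume that $W\neq\emptyset$ and that $\eta$ is feasible. Let $H=\{v:\operatorname{dist}(v,V^c)=m\}$. Let $\mu$ be the law of $X_H$, let $\alpha$ be its law given $X_{\partial V}=\tau$, and let $\beta$ be its law given $X_W=\eta$.

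The layer $H$ is at distance at least $m$ from the complement of $V\setminus W$, and this complement contains both $\partial V$ and $W$. So (1) and (WSM), applied in $V\setminus W$, give $\|\alpha-\beta\|\le|V|\rho(m)$.

The set $\{v:\operatorname{dist}(v,V^c)>m\}$ contains $W$, and its boundary lies in $H$. Hence $X_W$ and $X_{\partial V}$ are conditionally independent given $X_H$. By Bayes' rule and Cauchy–Schwarz, summing over feasible $b\in S^H$,

$$\frac{P^\tau_{V,W}(\eta)}{\mathbb P(X_W=\eta)}=\sum_b\frac{\alpha(b)\beta(b)}{\mu(b)}\ \ge\ \Big(\sum_b\sqrt{\alpha(b)\beta(b)}\Big)^2\ \ge\ \big(1-\|\alpha-\beta\|\big)^2 .$$

The last step uses $\sqrt{\alpha\beta}\ge\min(\alpha,\beta)$. The right side is at least $1-2\|\alpha-\beta\|$. ∎

It follows that there is a rule $f_{V,m}(\tau,u)\in S^V$ that samples $P^\tau_{V,V}$ when $u$ is uniform on $[0,1)$, and for which

$$f_{V,m}(\tau,u)\big|_W\ \text{ does not depend on }\tau\text{ when }u<1-2|V|\rho(m).\tag{7}$$

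Indeed, put $\theta=\max\{0,1-2|V|\rho(m)\}$. Give each $\eta\in S^W$ an interval of length $\theta\,\mathbb P(X_W=\eta)$ in $[0,\theta)$, the same for all $\tau$. Give it also an interval of length $P^\tau_{V,W}(\eta)-\theta\,\mathbb P(X_W=\eta)\ge0$ in $[\theta,1)$. Then subdivide each nonempty interval according to the law of $X_V$ given $\tau$ and $\eta$.

For infeasible $\tau$, use the rule of a fixed feasible one. We choose these rules compatibly with translations of $V$.

### The coding

Let $Y_v=(T^n_v,U^n_v)_{n\ge1}$, with all variables independent and uniform on $[0,1)$. At *level* $n$, put $L=n!$ and $m=(n-1)!$, and order the sites by the times $T^n$.

The *leader* of $v$ is the earliest site of $v+B_L$. The *cell* of $w$ is the set of sites whose leader is $w$. Let $V_w$ be the set of sites of this cell whose neighbours all lie in the cell.

For $x\in S^{\mathbb Z^d}$, define $F_n(x)$ by replacing $x$ on each nonempty $V_w$ with $f_{V_w,m}(x_{\partial V_w},U^n_w)$. This random map has two properties.

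*Locality: $F_n(x)_v$ depends only on $x$ and $Y$ in $v+B_{3L}$.* The leader $w$ of $v$ lies in $v+B_L$. Its cell lies in $w+B_L$ and is determined by the times in $w+B_{2L}$. The update of $V_w$ reads and writes $x$ only in this cell.

*Invariance: if $X$ is independent of level $n$, then $F_n(X)$ has the law of $X$.* Given the times, the update of one $V_w$ preserves this law by the Markov property. The cells are disjoint, so on any finite set $F_n(X)$ is the result of finitely many independent updates made in succession.

Put $G_n=F_1\circ\dots\circ F_n$. Since $1!+\dots+n!\le2\,n!$,

$$G_n(x)_v\text{ depends only on }x\text{ and }Y\text{ in }v+B_{6\,n!}.\tag{8}$$

If $x\mapsto G_n(x)_v$ is constant for some $n$, then it is the same constant for all larger $n$, because $G_{n+1}=G_n\circ F_{n+1}$. Let $\varphi(Y)_v$ be this constant, or a fixed symbol if there is no such $n$. This map is measurable and equivariant.

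### One good level suffices

Call a level $n>8$ *good* if the earliest site $w$ of $B_{L+8m}$ lies in $B_{L-8m}$ and satisfies $U^n_w<1-2|B_L|\rho(m)$.

Suppose $n$ is good. Every $v\in B_{8m}$ has leader $w$, because $B_{L-8m}\subset v+B_L\subset B_{L+8m}$. So $V_w\supset B_{8m-1}$, and $B_{6m}$ is at distance at least $2m$ from $V_w^c$. Since $|V_w|\le|B_L|$, (7) shows that the restriction of $F_n(x)$ to $B_{6m}$ does not depend on $x$.

By (8) for $n-1$, the value $G_n(x)_0=G_{n-1}(F_n(x))_0$ does not depend on $x$ either. By (8) for $n$, it remains the same constant if $Y$ is changed outside $B_{6\,n!}$. Thus $R\le 6\,N!$, where $N$ is the first good level.

Since $L=nm$ and $\rho$ decays exponentially, there is a constant $C\ge8$ such that

$$\mathbb P(n\text{ is not good})\ \le\ 1-\frac{|B_{L-8m}|}{|B_{L+8m}|}+2|B_L|\rho(m)\ \le\ \frac Cn\qquad(n>8).$$

The levels are independent, so $\mathbb P(N>n)\le C^n/n!$ for all $n\ge0$. Hence $N<\infty$ almost surely, and for $0<\gamma<1$,

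$$\mathbb E R^\gamma\ \le\ 6\sum_{n\ge1}(n!)^\gamma\,\frac{C^{n-1}}{(n-1)!}\ <\ \infty .$$

Finally, take $X$ independent of $Y$. By invariance, each $G_n(X)$ has the law of $X$. For each $v$, almost surely $G_n(X)_v=\varphi(Y)_v$ for all large $n$. So $\varphi(Y)$ has the law of $X$. This proves (a). ∎

## 4. Remarks

**1. Other graphs.** Section 2 works on any connected, locally finite graph with a transitive group of automorphisms preserving the law of $X$. The only requirement is $M_\lambda<\infty$, with $|z|$ read as the distance from a root. The rule of Lemma 1 uses only distances and an order on $S$, so it commutes with the group. In place of lexicographic tie-breaking, use the strict order of the times, and output the fixed symbol if two times in $K_v$ coincide.

In particular, (b) holds on every transitive graph of subexponential growth. This was left open in [18, Remark 3].

**2. Few random bits are read.** In [18, Remark 1], a coding from a finite-valued source with stretched-exponential tails is deduced from [19] and an additional property of the coding in (b). Our coding has that property too: outside an event of probability exponentially small in $r$, the value $\varphi(Y)_0$ is determined by the first $r$ binary digits of $T_v$ and $U_v$ for $v\in B_r$.

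Indeed, these digits determine $K_0$ and $Z^{K_0}$ unless one of the following occurs:

- $Q\not\subset B_r$.
- Two times in $B_r$ are within $2^{1-r}$ of each other.
- Some $U_v$ with $v\in B_r$ is within $2^{-r}$ of a threshold $1-|S|\rho(j)$ with $j\le r+1$, or of an interval endpoint from rounds $0,\dots,r$ used at $v$ in computing $Z^{B_r}$.

The first event is controlled by (6). The $O(r)$ points in the third are independent of $U_v$, so the last two events have probability $O(r^{2d}2^{-r})$.

**3. The hypothesis used in (b).** We need (SSM) only for single sites $W$, but for arbitrary finite $V$, as [18, Theorem 1.1] assumes. Spinka also obtains a two-dimensional variant that assumes strong mixing only for squares. We do not reprove that variant.
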